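\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\title{Zonotopes and Undecidable \textbf{cd}-Index Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\newcommand{\zerohat}{{\widehat{0}}}
\newcommand{\onehat}{{\widehat{1}}}
\newcommand{\cd}{\textup{\textbf{cd}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
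We study the linear inequalities satisfied by the \cd-indices, or equivalently the flag vectors, of zonotopes and real hyperplane arrangements. We show that in each sufficiently large fixed dimension no algorithm decides whether a given linear inequality holds for all zonotopes. We also show that the closed cone spanned by the \cd-indices of $d$-dimensional zonotopes is polyhedral for $d\le3$ and is not even semialgebraic for $d\ge4$.
\end{abstract}

\section{Introduction}

A zonotope is a Minkowski sum of finitely many segments. A three-dimensional zonotope with $f_0$ vertices and $f_2$ facets satisfies
\begin{equation}\label{dim 3}
f_2+2\le f_0\le 2f_2-4,
\end{equation}
and these two bounds imply every linear inequality for its flag vector. One would like such a list in every dimension.

Complete finite lists are known for some large classes of posets. Billera and Hetyei \cite{BH} found one for graded posets. For Gorenstein* posets, and for face posets of regular CW spheres, the work of Stanley \cite{stanley} and Karu \cite{karu} shows that nonnegativity of the \cd-index implies all linear inequalities. Sharper bounds hold for spheres that come from matroids and polymatroids. The cube has the largest \cd-index among Gustafson's minor posets \cite{gustafson}, while Billera, Ehrenborg and Readdy showed that it has the smallest \cd-index among zonotopes \cite{BER1}. They also determined all linear equations for flag vectors of zonotopes \cite{BER2}. Further inequalities are due to Ehrenborg \cite{ehrenborg} and to Nyman and Swartz \cite{NS}.

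Our main result, Theorem~\ref{undecidable}, shows that for zonotopes the list can never be completed. For every sufficiently large fixed $d$ it is undecidable whether a given linear inequality holds for the \cd-indices of all $d$-dimensional zonotopes. In fact the valid inequalities cannot even be enumerated by an algorithm. We also find the dimension in which finite descriptions end. By Theorem~\ref{threshold}, the closed cone of \cd-indices of $d$-dimensional zonotopes is semialgebraic exactly when $d\le3$. By duality, both results hold for the face lattices of real central hyperplane arrangements.

Nevo asked whether validity of an affine inequality for the flag vectors of all $d$-polytopes is decidable \cite[Problem~1.6]{nevo1}. He recently proved that solvability of a system of affine flag equations by a polytope is undecidable \cite{nevo2}. We answer his question for zonotopes. Our argument does not settle it for arbitrary polytopes.

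Three ideas come from earlier work. Encoding the integers by the corners of a curved boundary is due to Hatami and Norine \cite{HN}, who treated graph homomorphism densities. As in \cite{nevo2}, we multiply variables by means of convolution, which goes back to Kalai \cite{kalai}. Uniform matroids supply the curved boundary; compare Nyman's description of the linear inequalities for geometric lattices of rank three \cite{nyman}.

Two difficulties arise because the flag vector of a zonotope retains little of its lattice of flats. First, an interval above the bottom of the lattice is seen only through vertex figures, and these do not distinguish a hexagon from a square. We control hexagons with an inequality that rests on Beck's theorem in incidence geometry. Second, only half of the polynomials in the number of zones are visible, and this half is not closed under multiplication. We recover the missing polynomials in a limit.

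Section~\ref{flats} sets up the invariants of lattices of flats that we use. In Section~\ref{uniform} we extract the number of zones from a nearly uniform lattice. Section~\ref{lines} contains the inequality for hexagons. In Section~\ref{transfer section} we convert polynomials into flag forms, and in Section~\ref{inequalities} we deduce the results on \cd-indices. The appendix recalls the \cd-index and states the theorems that we quote.

\section{Lattices of flats}\label{flats}

A \emph{configuration} is a finite spanning set $S$ of nonzero, pairwise nonparallel vectors in a real vector space. Its \emph{flats} are the subspaces spanned by subsets of $S$. They form a geometric lattice, and we call a lattice of this kind a \emph{real lattice}. Intervals of real lattices are real.

We identify atoms with vectors of $S$ and call flats of rank two \emph{lines}. Let $\abs{x}$ be the number of atoms below $x$. We say that $x$ \emph{misses} the remaining atoms. The flat $x$ is \emph{Boolean} if $\abs{x}=\rk(x)$. Every flat below a Boolean flat is Boolean. A lattice is \emph{uniform} if all of its proper flats are Boolean.

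\begin{definition}
An \emph{invariant of rank $r$} is a rational-valued function on isomorphism classes of real lattices of rank $r$. For $x\in L$ we abbreviate $\phi([\zerohat,x])$ to $\phi(x)$ and $\phi([x,\onehat])$ to $\phi(L/x)$. The \emph{convolution} of invariants $\phi$ and $\phi'$ of ranks $r$ and $r'$ is the invariant of rank $r+r'$ given by
\[
(\phi*\phi')(L)=\sum_{\rk(x)=r}\phi(x)\,\phi'(L/x).
\]
\end{definition}

Let $1_r$ be the constant invariant, and let $\ch_r$ count maximal chains. Let $R_r$ count the vertices of the zonotope $\sum_{v\in S}[0,v]$, that is, the regions of the arrangement of hyperplanes $v^\perp$. We omit the rank from the notation when it is clear. Adding a vector to $S$ does not decrease $R$ and at most doubles it.

By Theorem~\ref{BS}, the flag numbers of a $d$-dimensional zonotope are $f_\emptyset=1_d$ and
\begin{equation}\label{flag numbers}
f_{\{s_1<\dots<s_k\}}=1_{s_1}*R_{s_2-s_1}*\dots*R_{d-s_k}.
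\end{equation}

\begin{definition}
A \emph{flag form} is a rational linear combination of the flag numbers $f_I$. A \emph{vertex form} is a rational linear combination of those $f_I$ with $0\in I$.
\end{definition}

By \eqref{flag numbers}, the convolution of two vertex forms is a vertex form. The convolution of a flag form with a vertex form, in this order, is a flag form. Since $R_1=2$, the invariant $\ch_r=2^{-r}R_1*\dots*R_1$ is a vertex form.

We will use the following invariants throughout.
\begin{itemize}
\item The vertex form $E_r=R_1*R_{r-1}-rR_r$ is the sum of $\deg(v)-r$ over all vertices $v$ of the zonotope. In particular $E_r\ge0$.
\item The invariant $\eta=\ch_2-2\cdot1_2$ takes the value $\abs{\ell}-2$ on a line $\ell$. We set $h_r=\eta*\ch_{r-2}$. This is a nonnegative flag form, and it vanishes when all lines are Boolean.
\item The invariant $\sigma_r$ vanishes on the Boolean lattice and agrees with $\ch_r$ on all other lattices.
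\end{itemize}

We write $\phi\lesssim\phi'$ if $\phi\le C\phi'$ for a constant $C$ that does not depend on the lattice. Constants are positive and rational, and $C$ may change from line to line.

\begin{lemma}\label{add}
Let $S$ be a configuration of rank $r\ge2$ and let $p\in S$ be such that $S\setminus p$ spans. Then $R(S)=R(S\setminus p)+R(S/p)$ and
\begin{equation}\label{add E}
E(S)=E(S\setminus p)+E(S/p)+R(S/p)-2\sum_{\ell>p,\ \abs{\ell}\ge3}R(S/\ell),
\end{equation}
where $\ell$ ranges over lines. If a configuration with lattice $L$ is built from a spanning subset by adding one vector at a time, then the subtracted terms have total $\lesssim h(L)$.
\end{lemma}

\begin{proof}
The first identity is deletion and restriction for regions. Let $e(S)=\sum_{q\in S}R(S/q)$, so that $E=2e-rR$. For $q\ne p$, adding $p$ increases $R(S/q)$ by $R(S/(p\vee q))$ when $\abs{p\vee q}=2$, and leaves it unchanged otherwise. Hence
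\begin{equation}\label{add e}
e(S)=e(S\setminus p)+R(S/p)+e(S/p)-\sum_{\ell>p,\ \abs{\ell}\ge3}R(S/\ell),
\end{equation}
which gives \eqref{add E}.

As the configuration is built, a line $\ell$ of $L$ occurs in the sum at most $\abs{\ell}-2$ times. Each occurrence contributes at most $R(L/\ell)$. Every vertex lies in a complete flag, so $R(L/\ell)\le2^{r-2}\ch(L/\ell)$. The last claim follows.
\end{proof}

\begin{lemma}\label{compare}
The following hold in every rank $r\ge2$.
\begin{itemize}
\item[(i)] We have $2^{-r}R\le\ch\le r!\,R$ and $E\le rR$.
\item[(ii)] Every flag form $\phi$ satisfies $\abs{\phi}\lesssim\ch$. If $\phi$ vanishes on the Boolean lattice then $\abs{\phi}\lesssim\sigma$.
\item[(iii)] We have $\sigma\lesssim E+h$.
\end{itemize}
\end{lemma}

\begin{proof}
The first inequality was noted above. Starting from a basis and using \eqref{add e}, induction gives $e\le rR$. Hence $E\le rR$, and induction on the rank gives $\ch(L)=\sum_p\ch(L/p)\le(r-1)!\,e(L)\le r!\,R(L)$. Part (ii) follows from (i) and \eqref{flag numbers}.

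For (iii), build $L$ from a basis and sum \eqref{add E}. This gives $E(L)\ge R(L)-2^r-Ch(L)$. If $L$ is not Boolean then $R(L)>2^r$, so that $\ch(L)\lesssim R(L)-2^r$.
\end{proof}

\section{Nearly uniform lattices}\label{uniform}

In this section we construct vertex forms that evaluate certain polynomials at the number of atoms of a uniform lattice. We also bound the error on an arbitrary lattice.

\begin{definition}
For $r\ge3$ let $\delta_r=\sigma_{r-1}*\ch_1$. Let $\eps_r(L)=0$ if $L$ is Boolean and $\eps_r(L)=\delta_r(L)+1$ otherwise.
\end{definition}

Thus $\delta$ counts the maximal chains that contain a proper flat which is not Boolean. It vanishes exactly on uniform lattices, and $\delta\le\eps\le2\sigma$.

Let $W_j$ be the number of flats of rank $j$. Define vertex forms $A_0,\dots,A_{r-1}$ of rank $r$ by
\begin{equation}\label{A def}
\sum_{k=0}^{r-1}2^{-k}(R_k*R_{r-k})\,t^k=2\sum_{j=0}^{r-1}A_j\,(1+t)^j .
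\end{equation}

\begin{lemma}\label{whitney}
If $r-j$ is odd then $\abs{A_j-W_j}\lesssim\delta$.
\end{lemma}

\begin{proof}
The sum of $\ch(y)\ch(L/y)$ over the proper flats $y$ that are not Boolean is at most $r\delta(L)$. A Boolean flat $x$ has $R(x)=2^{\rk(x)}$. Therefore, up to an error of $O(\delta)$ in each coefficient, the left side of \eqref{A def} is $\sum_{x<\onehat}R(L/x)t^{\rk(x)}$.

For $x<\onehat$ the numbers $\mu(x,y)$ alternate in sign with the rank of $y$ and sum to zero. By Theorem~\ref{BS},
\[
\sum_{x<\onehat}R(L/x)t^{\rk(x)}=2\sum_{r-\rk(y)\text{ odd}}\ \sum_{x\le y}\abs{\mu(x,y)}\,t^{\rk(x)}.
\]
The inner sum is $(1+t)^{\rk(y)}$ when $y$ is Boolean, and its coefficients are always $\lesssim\ch(y)$. Comparing coefficients of $(1+t)^j$ finishes the proof.
\end{proof}

Let $(x)_k=x(x-1)\cdots(x-k+1)$ denote the falling factorial.

\begin{proposition}\label{read}
Let $D\ge1$, let $J\ge2$ be even and let $r>2(J+2D)$ be odd. There are vertex forms $V_0,\dots,V_D,U,\pi$ of rank $r$ that vanish on the Boolean lattice and have the following properties.
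\begin{itemize}
\item[(i)] On the uniform lattice with $n$ atoms,
\[
V_a=\binom nJ(n-J)_{2a}+O(1),\qquad U=O(n^2),\qquad\pi=0.
\]
\item[(ii)] For every real lattice $L$ of rank $r$ there are a number $w(L)\ge0$ and an integer $x(L)\ge2D$ such that for $0\le a\le D$,
\[
\bigl|V_a(L)-w(L)\,(x(L))_{2a}\bigr|\lesssim\eps(L).
\]
\item[(iii)] For some constant $C$ we have $\eps\le U+C(\pi+h)$.
\end{itemize}
\end{proposition}

\begin{proof}
Set
\[
V_a=\frac{(J+2a)!}{J!}\left(A_{J+2a}-\binom r{J+2a}A_0\right),\quad
U=A_2-\binom r2A_0,\quad \pi=E_{r-1}*\ch_1 .
\]
On a uniform lattice, Lemma~\ref{whitney} gives $A_j=\binom nj$ for even $j<r$. This proves (i) and the vanishing on the Boolean lattice.

For (ii), take $w=0$ and $x=2D$ if $L$ is Boolean. Suppose that $L$ is not Boolean, so that $\eps(L)\ge1$, and let $n$ be its number of atoms. If all flats of rank at most $J+2D$ are Boolean then $W_j=\binom nj$ for $j\le J+2D$. In this case take $w=\binom nJ$ and $x=n-J$. Otherwise some flat $z$ of rank at most $J+2D$ is not Boolean. Any flat $y$ of rank $j\le J+2D$ then lies below $y\vee z$, which is proper and not Boolean. So $y$ lies on a chain counted by $\delta$, and $W_j\le\delta$. Hence $\abs{V_a}\lesssim\delta$ and we again take $w=0$ and $x=2D$.

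For (iii), Lemma~\ref{compare}(iii) gives $\delta\lesssim\pi+h$, so it suffices to show $\eps\le U+C\delta$. If $\delta=0$ then $U=\binom n2-\binom r2\ge\eps$. If $\delta\ge1$ then $\eps\le2\delta$, and $U\ge-C\delta$ by Lemma~\ref{whitney}.
\end{proof}

\section{Lines above a flat}\label{lines}

The error in Proposition~\ref{read} involves $h$, which is a flag form but not a vertex form. To apply the proposition to an upper interval $L/F$ we need another way to bound the lines of $L/F$ that are not Boolean. This section provides one.

Fix $r\ge3$. For a flat $F$ of rank $r$ in a lattice of rank $r+2$, let $m_F$ be the number of flats covering $F$. We begin with two lemmas.

\begin{lemma}\label{rich}
There is an absolute constant $\beta$ with the following property. Let $L$ be a real lattice of rank $3$ and let $N\ge2$. At most $\beta\ch(L)/N$ maximal chains pass through a line that contains at least $N$ atoms and misses at least $N$ atoms.
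\end{lemma}

\begin{proof}
Let $L$ have $n$ atoms and let a longest line $\ell_0$ miss $k$ of them. By Theorem~\ref{beck} we have $nk\lesssim\ch(L)$. Counting ordered pairs of atoms gives $\sum_{\ell\ne\ell_0}\abs{\ell}(\abs{\ell}-1)\le2nk$. So the lines $\ell\ne\ell_0$ with $\abs{\ell}\ge N$ lie on at most $4nk/N$ maximal chains. The line $\ell_0$ is counted only when $k\ge N$, and then it lies on at most $n\le nk/N$ maximal chains.
\end{proof}

\begin{lemma}\label{spread}
Let $L$ be a real lattice of rank $r$ with at least $M+r$ atoms.
\begin{itemize}
\item[(i)] At most $M\delta(L)$ maximal chains pass through a flat of rank $r-2$ that has fewer than $M$ covers.
\item[(ii)] For any nonzero vector $v$, at most $r!\,(\ch(L)/M+\delta(L))$ maximal chains pass through a flat of rank $r-2$ that contains $v$.
\end{itemize}
\end{lemma}

\begin{proof}
If a flat of rank $r-2$ has $m$ covers and all are Boolean, then $L$ has $r-2+m$ atoms. So a flat of rank $r-2$ with fewer than $M$ covers has a cover that is not Boolean. This proves (i), and it also gives $W_{r-2}\le\ch(L)/M+\delta(L)$.

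A Boolean coatom that contains $v$ covers some flat $y$ that does not contain $v$, and it equals $y+\mathbb Rv$. Hence there are at most $W_{r-2}$ such coatoms, each on $(r-1)!$ maximal chains. The coatoms that are not Boolean lie on $\delta(L)$ maximal chains. This proves (ii).
\end{proof}

The next lemma says that large flats of corank two carry few chains unless they contain nearly all of the atoms.

\begin{lemma}\label{far}
For every $\theta>0$ there are integers $N\ge2$ and $M\ge2N$ and a constant $C$ with the following property. Let $L$ be a real lattice of rank $r+2$. Let $\mathcal A$ be the set of its flats of rank $r$ that contain at least $M+r$ atoms and miss at least $2N$ atoms. Then
\[
\sum_{F\in\mathcal A}\ch(F)\,m_F\le\theta\ch(L)+C\Delta,\qquad\text{where }\Delta=(\delta_r*\ch_2)(L).
\]
\end{lemma}

\begin{proof}
The number $\Delta$ counts the maximal chains whose element of rank $r-1$ is not Boolean. The left side counts the maximal chains
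\[
\zerohat<\dots<x<G<F<H<\onehat
\]
with $F\in\mathcal A$. For each pair $F<H$ fix an atom $p$ below $H$ and not below $F$. Call the pair \emph{narrow} if $F$ misses fewer than $N$ atoms of $H$, and fewer than $N$ lines through $p$ are not below $H$.

We first count the chains through narrow pairs. A lattice of rank $\rho$ has at most $\rho^N$ coatoms that miss fewer than $N$ atoms. Indeed, such a coatom misses one of the $\rho$ elements of a fixed basis. Delete that element and repeat while the remaining atoms span. After fewer than $N$ steps they span the coatom. Applying this bound to $L/p$ and then to $[\zerohat,H]$ shows that each atom $p$ is assigned to at most $(r+1)^{2N}$ narrow pairs.

For a narrow pair, more than $N$ atoms lie outside $H$. So some line $\ell>p$ that is not below $H$ has $\abs{\ell}\ge3$. Since $F\vee\ell=\onehat$, the subspaces $F$ and $\ell$ are complementary and $y\mapsto y\vee\ell$ embeds $[\zerohat,F]$ in $L/\ell$. Thus $\ch(F)$ is at most the number of maximal chains through $p<\ell$, and all of these are counted by $\Delta$. Summing over $p$, narrow pairs lie on at most $(r+1)^{2N}\Delta$ chains.

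Now consider the chains whose pair is not narrow. Place each in the first of the following cases that applies.
\begin{enumerate}
\item \emph{The interval $[x,F]$ has fewer than $2N$ atoms.} By Lemma~\ref{spread}(i) there are at most $M\Delta$ such chains.

\item \emph{The flat $F$ misses at least $N$ atoms of $[x,H]$.} Lemma~\ref{rich}, applied to the intervals $[x,H]$, gives at most $\beta\ch(L)/N$ such chains.

\item \emph{The flat $H$ misses at least $N$ atoms of $[x\vee p,\onehat]$.} Replace $G<F$ in the chain by $x\vee p<G\vee p$. This operation is injective. Indeed, $F$ is the only line of $[x,H]$ that contains at least $2N$ atoms and misses fewer than $N$, and $G=(G\vee p)\wedge F$. The line $H$ of $[x\vee p,\onehat]$ has at least as many atoms as $[x,F]$. So Lemma~\ref{rich} again gives at most $\beta\ch(L)/N$ chains.

\item \emph{None of the above.} We claim that $x$ contains one of at most $N^2$ nonzero vectors that depend only on the pair $F<H$.

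Suppose that $F$ misses $N$ atoms $q_1,\dots,q_N$ of $H$. Since Case~2 does not apply, $x\vee q_i=x\vee q_j$ for some $i\ne j$. The subspace $q_i\vee q_j$ then meets $x$ nontrivially. It meets $F$ in dimension exactly one, so $x$ contains this intersection.

Otherwise, since the pair is not narrow, there are atoms $q_1,\dots,q_N$ outside $H$ for which the lines $p\vee q_i$ are distinct. Since Case~3 does not apply, $x\vee p\vee q_i=x\vee p\vee q_j$ for some $i\ne j$. The three-dimensional subspace $p\vee q_i\vee q_j$ then meets $x$ nontrivially. Together with $F$ it spans the whole space, so it meets $F$ in dimension exactly one. Again $x$ contains this intersection.

This proves the claim. By Lemma~\ref{spread}(ii) there are at most $N^2r!\,(\ch(L)/M+\Delta)$ chains in this case.
\end{enumerate}
Choose $N$ and then $M$ so that $2\beta/N+N^2r!/M\le\theta$.
\end{proof}

Define a vertex form of rank $r+2$ by
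\[
\psi=E_{r+2}-E_r*R_2,\qquad\text{so that}\qquad\psi(L)=E(L)-\sum_{\rk(F)=r}2m_FE(F).
\]
Taking the prism over a zonotope doubles $E$. Hence $\psi$ vanishes on the direct sum of a uniform configuration of rank $r$ and two independent vectors. This includes the Boolean lattice.

\begin{proposition}\label{key}
There are constants $C_1$ and $C_2$ such that on all real lattices of rank $r+2$,
\[
\sigma_r*\eta\le C_1\psi+C_2\,\eps_r*\ch_2 .
\]
\end{proposition}

\begin{proof}
We may assume that $L$ is not Boolean. Put $u=(\eps_r*\ch_2)(L)=\sum_F\eps(F)m_F$, and note that $h(L)\le\Delta\le u$. The left side is nonnegative, so a valid pair $(C_1,C_2)$ may be multiplied by any number greater than one. It therefore suffices to find constants in each of two cases.

By Lemma~\ref{compare} there is a constant $\kappa$ with $\ch(L)\le\kappa(E(L)+h(L))$, and we have $E(F)\le r2^r\sigma(F)$. Apply Lemma~\ref{far} with $\theta=1/(4\kappa r2^r)$. Call a flat of rank $r$ \emph{large} if it has at least $M+r$ atoms. A flat $F$ that is not large has $\sigma(F)\lesssim\eps(F)$. So these flats contribute $O(u)$ to both $\sigma_r*\eta$ and $E_r*R_2$.

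First suppose that every large flat misses at least $2N$ atoms. Lemma~\ref{far} gives
\[
\psi(L)\ge\frac{\ch(L)}{\kappa}-\frac{\ch(L)}{2\kappa}-Cu.
\]
Since $(\sigma_r*\eta)(L)\le\ch(L)$, the inequality follows.

Now suppose that some large flat $F$ misses fewer than $2N$ atoms, and put $m=m_F$. Let $F'$ be another large flat. Then $z=F\wedge F'$ has rank less than $r$ and more than $r$ atoms, so it is not Boolean. Moreover $R(F')\le2^{2N}R(z)$, and hence $\ch(F')\lesssim\ch(z)\le\delta(F')$. Thus all flats other than $F$ together contribute $O(u)$ to $\sigma_r*\eta$ and to $E_r*R_2$.

Choose atoms $p_1,\dots,p_m$ outside $F$, one below each cover of $F$. Start with the atoms of $F$ together with $p_1$ and $p_2$, for which the value of $E$ is $4E(F)$. Add $p_3,\dots,p_m$ and then the remaining atoms.

Let $S$ be the configuration just after $p_j$ is added, where $j\ge3$. The zonotope of $S/p_j$ has two disjoint facets that are copies of the zonotope of $F$. Each vertex of these facets lies on an edge leaving the facet. Hence $E(S/p_j)\ge2E(F)$ and $R(S/p_j)\ge2R(F)$. For the remaining atoms we use only that $E$ and $R$ are nonnegative. Lemma~\ref{add} gives
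\[
E(L)\ge2mE(F)+2(m-2)R(F)-Ch(L).
\]
Therefore $\psi(L)\ge2(m-2)R(F)-Cu$. On the other hand $(\sigma_r*\eta)(L)\le r!\,(m-2)R(F)+Cu$, which completes the proof.
\end{proof}

\section{Polynomials as flag forms}\label{transfer section}

We now stack uniform lattices, one for each variable. For $x\in\mathbb Z^m$ and $\alpha\in\{0,\dots,D\}^m$ write $(x)_{2\alpha}=\prod_i(x_i)_{2\alpha_i}$.

\begin{theorem}\label{transfer}
Let $m\ge0$ and $D,K,B\ge1$ be integers. For every sufficiently large $d$ there are a constant $C$ and vertex forms $\Theta$ and $\Phi_\alpha$ of rank $d$, for $\alpha\in\{0,\dots,D\}^m$, with the following properties.
\begin{itemize}
\item[(a)] For every real lattice $L$ of rank $d$ there is a finitely supported nonnegative measure $\nu$ on $\mathbb Z_{\ge2D}^m$ such that for all $\alpha$,
\[
\left|\Phi_\alpha(L)-\int(x)_{2\alpha}\,d\nu\right|\le\Theta(L)+Ch(L).
\]
\item[(b)] Let $T$ be sufficiently large and let $x\in[T,T^K]^m$ be an integer vector. There are a number $w\ge1$ and a real lattice $L$ of rank $d$, with $O(T^K)$ atoms and all lines Boolean, such that
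\[
\Phi_\alpha(L)=w\,(x)_{2\alpha}+O(wT^{-B})\qquad\text{and}\qquad\Theta(L)=O(wT^{-B}).
\]
The implied constants do not depend on $x$ or $T$.
\end{itemize}
\end{theorem}

\begin{proof}
We induct on $m$. For $m=0$ and $d\ge3$, take $\Phi=\ch_d$ and $\Theta=0$, and use the Boolean lattice with $w=d!$ in (b).

Let $m\ge1$. Choose two consecutive ranks, both at least $3$, for which the theorem holds with $m-1$ in place of $m$ and $B+2DK$ in place of $B$. Given $d$, let $\rho$ be the one for which $r=d-\rho$ is odd. Denote its forms by $\Phi'_\alpha$ and $\Theta'$ and its constant by $C'$. Let $J$ be the least even integer with $J\ge K(\rho+2)+B$. When $d$ is large we have $r>2(J+2D)$, so Proposition~\ref{read} applies. Define
\[
\Phi_{(a,\alpha)}=V_a*\Phi'_\alpha .
\]

To prove (a), let $\nu'_F$ be the measure attached to $L/F$ for each flat $F$ of rank $r$. Let $\nu$ be the sum over $F$ of the product of $\nu'_F$ with the point mass of weight $w(F)$ at $x(F)$. We have $(x)_{2a}\le(x)_{2D}$ for $x\ge2D$, and $\abs{\Phi'_\alpha}\lesssim\ch$. So the error contributed by $F$ is at most
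\[
C\eps(F)\ch(L/F)+w(F)\,(x(F))_{2D}\,\bigl(\Theta'(L/F)+C'h(L/F)\bigr).
\]
The factor $w(F)(x(F))_{2D}$ differs from $V_D(F)$ by $O(\eps(F))$. In particular it is $\lesssim\sigma(F)$, by Lemma~\ref{compare}(ii). Since $\abs{\Theta'}\lesssim\ch$, the total error is at most the value at $L$ of
\[
V_D*\Theta'+C\,\eps_r*\ch_\rho+C\,\sigma_r*\eta*\ch_{\rho-2}.
\]
Apply Proposition~\ref{key} to the last term, and then apply Proposition~\ref{read}(iii) to $\eps_r$. As $h_r*\ch_\rho=h_d$, the error is at most $\Theta(L)+Ch(L)$, where
\begin{equation}\label{theta}
\Theta=V_D*\Theta'+C_3\,\psi*\ch_{\rho-2}+C_4\,U*\ch_\rho+C_5\,\pi*\ch_\rho
\end{equation}
for suitable constants. This is a vertex form, so (a) holds.

To prove (b), write $x=(x_1,x')$ and let $L'$ and $w'$ be given by induction for $x'$. Let $S'\subseteq\mathbb R^\rho$ be a configuration with lattice $L'$. Take $n=x_1+J$ generic vectors in a subspace $F\subseteq\mathbb R^d$ of dimension $r$. Add generic lifts of the vectors of $S'$ under $\mathbb R^d\to\mathbb R^d/F\cong\mathbb R^\rho$. The result is a free product in the sense of Crapo and Schmitt \cite{CS}. Its lattice $L$ has $O(T^K)$ atoms and satisfies $L/F\cong L'$.

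Let $X$ be a set of vectors of the first kind, and let $Y$ be a set of lifts whose image has rank $k$ in $L'$. Each of the $\abs{Y}-k$ dependencies in the image yields a generic vector of $F$. Hence
\[
\rk(X\cup Y)=k+\min(r,\ \abs{X}+\abs{Y}-k).
\]
If $X\cup Y$ is a circuit and $Y\ne\emptyset$ then $\abs{Y}>k$. All lines of $L'$ are Boolean, so $k\ge3$ and the circuit has rank at least $r+3$. Consequently every flat of rank at most $r+2$ is Boolean or is the direct sum of $F$ with a Boolean flat.

It follows that all lines of $L$ are Boolean and that the terms of \eqref{theta} involving $\psi$ and $\pi$ vanish at $L$. In the convolutions with $V_a$ and $U$ only the flat $F$ contributes. Therefore
\[
\Phi_{(a,\alpha)}(L)=V_a(F)\Phi'_\alpha(L'),\qquad
\Theta(L)=V_D(F)\Theta'(L')+C_4U(F)\ch(L').
\]
Put $w=\binom nJw'$. We have $(x_1)_{2a}\le T^{2DK}$ and $\ch(L')=O(T^{K\rho})$. By Proposition~\ref{read}(i) and induction, both $\Phi_{(a,\alpha)}(L)-w\,(x_1)_{2a}(x')_{2\alpha}$ and $\Theta(L)$ are
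\[
O(wT^{-B})+O(T^{K(\rho+2)}).
\]
Since $w\ge T^J/J!$, the choice of $J$ makes the second term $O(wT^{-B})$ as well.
\end{proof}

\section{\cd-index inequalities}\label{inequalities}

Flag forms are the same as rational linear functionals in the coefficients of the \cd-index; see the appendix. We call a flag form \emph{valid} if it is nonnegative on all zonotopes of the corresponding dimension. Since $f_\emptyset=1$, this covers inequalities with a constant term.

Let $\mathcal V(m,D)$ be the rational span of the polynomials $(x)_{2\alpha}$ for $\alpha\in\{0,\dots,D\}^m$. We first show that this space can express Diophantine equations.

\begin{lemma}\label{arithmetic}
For all $k,e\ge1$ there are $m,D,K$ with the following property. From an integer polynomial $P$ in $k$ variables of degree at most $e$ one can compute $p\in\mathcal V(m,D)$ such that:
\begin{itemize}
\item[(i)] if $P$ has no zero in $\mathbb Z^k$ then $p\ge0$ on $\mathbb Z^m_{\ge2D}$;
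\item[(ii)] if $P$ has a zero in $\mathbb Z^k$ then for every large integer $T$ there is an integer point of $[T,T^K]^m$ at which $p\le-1$.
\end{itemize}
\end{lemma}

\begin{proof}
We first allow auxiliary real variables. Put $z=x-\frac12$. The span of $1,(x)_2,(x)_4$ is the span of $1$, $z^2$ and $z^4-4z^3+z$. With $\tau=t+\frac72$, define
\[
I(x,t)=(z-\tau)^2\bigl(2\tau z^2+4\tau(\tau-2)z+2\tau^2(\tau-2)-1\bigr).
\]
The coefficients of $z^4,z^3,z$ in $I$ are $2\tau,-8\tau,2\tau$. So $I$ is a combination of $1,(x)_2,(x)_4$ whose coefficients are polynomials in $t$ of degree at most $5$. We have $I(t+4,t)=0$, and $I(x,t)\ge(x-4-t)^2$ for $x\ge1$ and $t\ge0$.

Let $Q(t)=P(t_1-t_0,\dots,t_k-t_0)^2$ and $\Sigma=1+t_0+\dots+t_k$. Compute an integer $\lambda$ such that
\[
\abs{Q(t)-Q(t')}\le\lambda\Sigma^{2e}\lVert t-t'\rVert_\infty
\qquad\text{whenever }t\ge0\text{ and }\lVert t-t'\rVert_\infty\le1.
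\]
Define
\[
G(x,t)=Q(t)-\frac12+\lambda^2\Sigma^{4e}\sum_{i=0}^kI(x_i,t_i).
\]
Suppose that $P$ has no integer zero. Let $x$ be a positive integer vector, let $t\ge0$, and let $t'$ be an integer point nearest to $t$. Put $\xi=\lambda\Sigma^{2e}\lVert t-t'\rVert_\infty$. Since $Q(t')\ge1$, we have
\begin{equation}\label{G positive}
G(x,t)\ge\tfrac12-\xi+\xi^2>0.
\end{equation}
If instead $P(y)=0$, then $G(x,t)=-\frac12$ at the point
\begin{equation}\label{witness}
t_0=2T,\qquad t_i=2T+y_i\quad(1\le i\le k),\qquad x_i=t_i+4\quad(0\le i\le k).
\end{equation}

Next we replace each $t_i$ by a ratio of squares of integers. The degree of $G$ in $t$ is at most $g=4e+5$. Introduce variables $a_0,\dots,a_{k+1}$ and $s$, put $\tilde t_i=a_i^2/a_{k+1}^2$, and write
\[
a_{k+1}^{2g}\,G(x,\tilde t\,)=\sum_\gamma G_\gamma(x)\prod_{i=0}^{k+1}a_i^{2\gamma_i}.
\]
Here $\gamma$ ranges over the nonnegative integer vectors with sum $g$. Let $[\gamma]=\prod_i(a_i)_{2\gamma_i+2}$, and let $[\gamma]_l$ be the same product with $(a_l)_{2\gamma_l}$ as its $l$th factor. With $X=\prod_i(x_i)_4$, define
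\begin{equation}\label{p def}
p=(s)_2\sum_\gamma G_\gamma(x)[\gamma]+C\cdot X\sum_\gamma\Bigl([\gamma]+(s)_4\sum_{l=0}^{k+1}[\gamma]_l\Bigr).
\end{equation}
This lies in $\mathcal V(m,D)$ for $m=2k+4$ and $D=g+1$.

For $a\ge2D$ and $j\le D$, the ratio $(a)_{2j}/a^{2j}$ is $1+O(1/a)$ and is bounded away from zero. Set
\[
\Lambda=(s)_2\,a_{k+1}^{2g}\prod_ia_i^2,\qquad
\Omega=s^2X\sum_\gamma\prod_ia_i^{2\gamma_i+2}.
\]
On $\mathbb Z^m_{\ge2D}$ the first term of \eqref{p def} is
\[
\Lambda\,G(x,\tilde t\,)+O\Bigl(\Omega\sum_l1/a_l\Bigr).
\]
The expression multiplying $C$ lies between two positive constant multiples of
\[
\Omega\Bigl(s^{-2}+\sum_ls^2/a_l^2\Bigr).
\]
All of these constants can be computed from $P$. Since $s^{-2}+s^2/a_l^2\ge2/a_l$, we can compute a value of $C$ for which $p\ge\Lambda\,G(x,\tilde t\,)$. Together with \eqref{G positive} this proves (i).

For (ii), take $x$ and $t$ as in \eqref{witness}. Put $K_0=g+4k+5$ and
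\[
s=T^{K_0},\qquad a_{k+1}=s^2,\qquad a_i=\lfloor s^2\sqrt{t_i}\rfloor\quad(0\le i\le k).
\]
Then $\tilde t_i=t_i+O(T/s^2)$, every $a_l$ is at least $s^2$, and $\Omega/\Lambda=O(T^{K_0})$. The estimates above give
\[
p/\Lambda=-\tfrac12+O(T^{K_0}/s^2)=-\tfrac12+o(1).
\]
As $\Lambda\to\infty$, we have $p\le-1$ for large $T$. All variables lie in $[T,T^K]$ for $K=2K_0+1$.
\end{proof}

\begin{theorem}\label{undecidable}
There is an integer $d_0$ such that for every fixed $d\ge d_0$ it is undecidable whether a given linear inequality with integer coefficients holds for the \cd-indices of all $d$-dimensional zonotopes.
\end{theorem}

\begin{proof}
Take $k$ and $e$ from Theorem~\ref{DPRM}, and take $m,D,K$ from Lemma~\ref{arithmetic}. For $d$ sufficiently large, fix the forms and the constant $C$ of Theorem~\ref{transfer} with $B=1$. Given $P$, compute $p=\sum_\alpha p_\alpha(x)_{2\alpha}$ and the flag form
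\[
\Xi_P=\sum_\alpha p_\alpha\Phi_\alpha+\Bigl(\sum_\alpha\abs{p_\alpha}\Bigr)(\Theta+Ch_d).
\]
If $P$ has no integer zero, Theorem~\ref{transfer}(a) gives $\Xi_P(L)\ge\int p\,d\nu\ge0$ for every real lattice $L$ of rank $d$. If $P$ has an integer zero, apply Theorem~\ref{transfer}(b) to the points of Lemma~\ref{arithmetic}(ii). The resulting lattices have $h(L)=0$ and
\[
\Xi_P(L)\le w\,\bigl(-1+O(1/T)\bigr),
\]
which is negative for large $T$. Thus $\Xi_P$ is valid if and only if $P$ has no integer zero. After clearing denominators, the result follows from Theorem~\ref{DPRM}.
\end{proof}

The next corollary rules out any effective method of generating the inequalities, even one that produces infinitely many.

\begin{corollary}\label{no list}
For $d\ge d_0$ there is no recursively enumerable set of valid flag forms whose nonnegative combinations give all valid flag forms in dimension $d$.
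\end{corollary}

\begin{proof}
Such a set would let us enumerate all valid forms, since a rational vector in the cone of finitely many rational vectors is a rational nonnegative combination of them. We could then enumerate the polynomials $P$ for which $\Xi_P$ is valid, which are those without an integer zero. The polynomials with an integer zero can also be enumerated. This contradicts Theorem~\ref{DPRM}.
\end{proof}

The value of $d_0$ given by the proof is large, and we have not tried to reduce it. Finite descriptions fail much earlier. Let $\mathcal Z_d$ be the closed convex cone spanned by the \cd-indices of $d$-dimensional zonotopes.

\begin{theorem}\label{threshold}
The cone $\mathcal Z_d$ is polyhedral for $d\le3$ and is not semialgebraic for $d\ge4$.
\end{theorem}

\begin{proof}
The case $d\le2$ is clear. For $d=3$ the flag vector is a linear function of $(1,f_0,f_2)$. The bounds \eqref{dim 3} follow from Euler's relation, since each facet has at least four edges and each vertex has degree at least three. Both are tight for the cube. The first is tight for all generic zonotopes and the second for all prisms over centrally symmetric polygons. Hence they describe the closed convex hull of the pairs $(f_0,f_2)$, and $\mathcal Z_3$ is polyhedral.

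Let $d\ge4$. Put $j=1$ if $d$ is even and $j=2$ if $d$ is odd. The flag form $\Pi=E_{d-1}*\ch_1+h_d$ vanishes on uniform lattices, and $\delta\lesssim\Pi$ by Lemma~\ref{compare}(iii). Let $Y\subseteq\mathbb R^2$ be the image under $(A_j,A_{d-1})$ of the section of $\mathcal Z_d$ on which $f_\emptyset=1$ and $\Pi=0$. By Lemma~\ref{whitney}, the convex set $Y$ contains the points
\[
P_n=\left(\binom nj,\binom n{d-1}\right),\qquad n\ge d.
\]
The slope from $P_n$ to $P_{n+1}$ is $\binom n{d-2}/\binom n{j-1}$, which is strictly increasing in $n$. Fix two consecutive points and let the line through them have slope $a>0$ and intercept $b$. We claim that for some $C$,
\begin{equation}\label{chord}
A_{d-1}-aA_j-b+C\,\Pi\ge0
\end{equation}
on all real lattices of rank $d$.

Let $L$ have $n$ atoms. A flat of rank $j$ either lies below a coatom that is not Boolean, or has $n-j$ covers. Hence
\[
W_j\le\delta+\frac{\ch}{n-j}\qquad\text{and}\qquad\ch\le(d-1)!\,W_{d-1}+\delta.
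\]
For all sufficiently large $n$ this gives $aW_j+b\le(a+\abs{b})W_j\le W_{d-1}+C\delta$, and \eqref{chord} follows from Lemma~\ref{whitney}. Only finitely many lattices remain. The uniform ones satisfy \eqref{chord} because the slopes increase. The others have $\Pi>0$, so we may enlarge $C$. This proves the claim.

By \eqref{chord}, every segment $[P_n,P_{n+1}]$ lies in the boundary of $Y$. These segments span infinitely many different lines. The boundary of a semialgebraic subset of the plane lies in an algebraic curve, so $Y$ is not semialgebraic. Sections and linear images of semialgebraic sets are semialgebraic, so $\mathcal Z_d$ is not semialgebraic either.
\end{proof}

\begin{remark}
Reversing each monomial turns the \cd-index of a zonotope into that of the dual hyperplane arrangement. So Theorems~\ref{undecidable} and~\ref{threshold} also hold for essential central arrangements in $\mathbb R^d$. The generic vectors in Theorem~\ref{transfer}(b) may be chosen rational, so Theorem~\ref{undecidable} also holds for zonotopes with integer vertices.
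\end{remark}

Section~\ref{lines} uses real coordinates, both for Beck's theorem and to intersect subspaces. We expect that they can be avoided.

\begin{conjecture}
Theorem~\ref{undecidable} holds for the lattices of regions of oriented matroids of any sufficiently large fixed rank.
\end{conjecture}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}
\renewcommand{\thesection}{\Alph{section}}

We collect here the definition of the \cd-index and the three theorems quoted in the proofs.

For a $d$-polytope and $I\subseteq\{0,\dots,d-1\}$, the flag number $f_I$ counts the chains of faces whose set of dimensions is $I$. Let $\mathbf a$ and $\mathbf b$ be noncommuting variables. Put $u_I=u_0\cdots u_{d-1}$, where $u_i=\mathbf b$ for $i\in I$ and $u_i=\mathbf a-\mathbf b$ otherwise. By \cite{BK}, the sum $\sum_If_Iu_I$ is a polynomial in $\mathbf c=\mathbf a+\mathbf b$ and $\mathbf d=\mathbf{ab}+\mathbf{ba}$. This polynomial is the \emph{\cd-index}. Its coefficients and the flag numbers determine each other by explicit linear maps, and the coefficient of $\mathbf c^d$ is $f_\emptyset=1$.

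The \emph{type} of a nonempty face of a zonotope is the flat parallel to its affine hull. Let $\mu$ denote the M\"obius function of the lattice of flats.

\begin{theorem}[{Zaslavsky \cite{zas}; Bayer and Sturmfels \cite[Theorem~3.4]{BSt}}]\label{BS}
A zonotope with lattice of flats $L$ has $R(L)=\sum_{x\in L}\abs{\mu(\zerohat,x)}$ vertices. The number of its chains of faces with types $x_1<\dots<x_k$ is
\[
R([x_1,x_2])\cdots R([x_{k-1},x_k])\,R([x_k,\onehat]).
\]
\end{theorem}

The next theorem was conjectured by Erd\H{o}s. It applies to every real lattice of rank $3$, since a finite subset of the real projective plane lies in an affine chart.

\begin{theorem}[Beck \cite{Beck}]\label{beck}
There is an absolute constant $b>0$ with the following property. If a set of $n$ points in the real plane has at most $n-k$ points on any line, then it determines at least $bnk$ lines.
\end{theorem}

Finally, we use the solution of Hilbert's tenth problem in the following form. It follows from a Diophantine representation of a single recursively enumerable set that is not recursive.

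\begin{theorem}[Davis, Putnam, Robinson and Matiyasevich; see \cite{mat}]\label{DPRM}
There are integers $k$ and $e$ such that no algorithm decides whether a given integer polynomial in $k$ variables of degree at most $e$ has a zero in $\mathbb Z^k$.
\end{theorem}

\end{document}
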